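\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Limits of super Jacobi polynomials and irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all limits of the super Jacobi polynomials at the parameter values corresponding to the supergroups $OSP(2m,2n)$ and $OSP(2m+1,2n)$. One blow-up resolves all these polynomials, and the limit in any direction is an explicit product of linear forms encoding a combination of Euler supercharacters. We list the irreducible supercharacters which arise as limits. All of them arise if and only if $\min(m,n)\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to determine what happens to the super Jacobi polynomials $SJ_\lambda(u,v;k,p,q)$ when the parameters approach, in an arbitrary way, a point related to an orthosymplectic Lie superalgebra. These polynomials are eigenfunctions of the deformed Calogero--Moser operator of type $BC(m,n)$ \cite{SV2}. They are labelled by the set $H(m,n)$ of partitions with $\lambda_{m+1}\le n$. The supergroup $OSP(2m+\epsilon,2n)$, $\epsilon\in\{0,1\}$, corresponds to the point
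$$
P:\quad (k,p,q)=(-1,-\epsilon,0),
$$
where the coefficients of $SJ_\lambda$ are in general not defined.

Sergeev and Veselov \cite{SV1} proved that one particular limit, taken first in $k$ and then in $(p,q)$, exists and gives the Euler supercharacters. A proof based on the Pieri formula was later given by Sergeev and Zharinov \cite{SZ}. The paper \cite{SV1} ends with the question of finding the right parameter space, and with the suggestion that a blow-up may produce characters of important classes of representations. Movsisyan and Sergeev carried this out for $\mathfrak{osp}(3,2)$ in \cite{MS1} and for $OSP(2,2n)$ in \cite{MS2}. In both cases the irreducible supercharacters are limits along suitable lines. As far as we know these are the only cases treated so far, and in them the degree of atypicality is at most one.

We answer the question for all $m$, $n$ and $\epsilon$. Put
$$
\kappa=k+1,\qquad \omega=p+2q+\epsilon,\qquad t=\omega/\kappa .
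$$
We show that the limit of $SJ_\lambda$ at $P$ depends only on the limit of $t$ in $\mathbb P^1$, and we give a product formula for it (Theorem \ref{main}). The value $t=\infty$ is the case of \cite{SV1}. The limit is infinite exactly at an explicit finite set of integers $t$. There a rescaled limit exists and is again a limit of a super Jacobi polynomial.

In view of \cite{MS1,MS2} one might expect every irreducible supercharacter to be such a limit. This fails in every block of atypicality at least two, even if arbitrary paths and rescalings are allowed. Theorem \ref{class} gives the complete list of pairs $(\lambda,t)$ for which the limit is an irreducible supercharacter.

As in \cite{MS2}, we combine the Pieri formula with projections onto eigenspaces. The new ingredient is a model of a block as a space of polynomials, in which the translation functors become substitutions, derivations and multiplications, and the limits factorise. The weight diagrams are essentially those of Gruson and Serganova \cite{GS1}.

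\section{Super Jacobi polynomials near $k=-1$}

We start with the facts we need from \cite{SV2}. Let $u_i=x_i+x_i^{-1}$, $1\le i\le m$, and $v_j=y_j+y_j^{-1}$, $1\le j\le n$. Put
$$
\alpha=-\tfrac12p-q=\tfrac12(\epsilon-\omega),\qquad \beta=\tfrac12(1-p),\qquad h=\alpha-km-n .
$$
For a partition $\lambda$ and $i\ge1$ define
\begin{equation}\label{xi}
\xi_i=\lambda_i-i+m-n+\tfrac12\epsilon,\qquad
\zeta_i=\lambda_i+ki+h=\xi_i+\kappa(i-m)-\tfrac12\omega .
\end{equation}

Let $SP_\lambda$ be the image of the monic Jack symmetric function with parameter $-k$ under $p_a\mapsto\sum(u_i-2)^a+k^{-1}\sum(v_j-2)^a$. It vanishes for $\lambda\notin H(m,n)$. The other $SP_\lambda$ are regular at $k=-1$, where they become the linearly independent super Schur polynomials. A linear combination of the $SP_\lambda$ is called {\it regular} at a point if its coefficients are regular there.

Okounkov's binomial formula \cite{OO,SV2} reads $SJ_\lambda=\sum_{\mu\subseteq\lambda}K_{\lambda\mu}SP_\mu$, where
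\begin{equation}\label{binom}
\begin{split}
K_{\lambda\mu}={}&4^{|\lambda|-|\mu|}\frac{C^-_\mu(-k)}{C^-_\lambda(-k)\,C^-_\mu(1)}\cdot\frac{I_\mu(\lambda)}{C^+_\lambda(2h-1)}\\
&\times\prod_{(i,j)\in\lambda/\mu}\bigl(j-1+k(i-1)+h-\alpha\bigr)\bigl(j-1+ki+h+\beta\bigr),
\end{split}
\end{equation}
$$
C^\pm_\lambda(x)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i\pm j\pm k(\lambda'_j\pm i)+x\bigr).
$$
Here $I_\mu$ is the $BC$ interpolation polynomial. Its top term is the Jack polynomial in the $\zeta_i^2$, it vanishes at $\lambda\not\supseteq\mu$, and $I_\mu(\mu)=C^-_\mu(1)C^+_\mu(2h-1)$. The values $I_\mu(\lambda)$ are regular at $P$.

The Calogero--Moser operator $\mathcal L$ acts on the span of the $SP_\lambda$ by a matrix which is regular at $P$, and
$$
\mathcal L\,SJ_\lambda=c_\lambda SJ_\lambda,\qquad c_\lambda=I_{(1)}(\lambda)=\sum_i\lambda_i(\lambda_i+2ki+2h).
$$
Multiplication by $g=\sum u_i+k^{-1}\sum v_j+\epsilon$ is also regular at $P$. The Pieri formula has the form
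\begin{equation}\label{pieri}
g\,SJ_\mu=\sum_\nu b_{\mu\nu}SJ_\nu ,
\end{equation}
where $\nu\in H(m,n)$ is equal to $\mu$ or differs from it by one box. We write $f\simeq f'$ if $f/f'$ is regular at $P$ with value $1$.

\begin{lemma}\label{coef}
Let $\lambda$ be obtained from $\mu$ by adding a box to the $i$-th row, and let $\zeta_j=\zeta_j(\lambda)$. Then $b_{\mu\lambda}\simeq1$,
\begin{equation}\label{K}
K_{\lambda\mu}\simeq\frac{2(\zeta_i-\alpha-\kappa)(\zeta_i-1+\beta)}{\zeta_i-\frac12},
\end{equation}
and for any sufficiently large $N_0$
\begin{equation}\label{down}
\begin{split}
b_{\lambda\mu}\simeq{}&\frac{(\zeta_i-\alpha-\kappa)(\zeta_i-1+\alpha+\kappa)(\zeta_i-\beta)(\zeta_i-1+\beta)}{\zeta_i(\zeta_i-1)(\zeta_i-\frac12)^2}\\
&\times\prod_{j\le N_0,\ j\ne i}\Bigl(1-\frac{\kappa}{\zeta_i+\zeta_j}\Bigr)\Bigl(1+\frac{\kappa}{\zeta_i+\zeta_j-1}\Bigr).
\end{split}
\end{equation}
\end{lemma}

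\begin{proof}
Comparing top degrees shows that $b_{\mu\lambda}$ is the Pieri coefficient of Jack polynomials, so $b_{\mu\lambda}\simeq1$. Next, $(I_{(1)}-c_\mu)I_\mu=\sum_{|\nu|=|\mu|+1}b_{\mu\nu}I_\nu$, because the difference has degree at most $|\mu|$ in the $\zeta_j^2$ and vanishes at all partitions of size at most $|\mu|$. Evaluating at $\lambda$ gives $(2\zeta_i-1)I_\mu(\lambda)=b_{\mu\lambda}I_\lambda(\lambda)$. Together with (\ref{binom}) this gives (\ref{K}).

For (\ref{down}) we use van Diejen's Pieri formula in $N$ variables, where $h=\alpha-kN$ (see \cite{D} and \cite[Section 2]{SV2}). The product $b_{\mu\lambda}b_{\lambda\mu}$ does not depend on the normalisation of the polynomials. It equals $V(\zeta_i-1)V(-\zeta_i)$, where
$$
V(\zeta)=\frac{(\zeta+\alpha)(\zeta+\beta)}{\zeta(\zeta+\frac12)}\prod_{j\le N,\ j\ne i}\frac{(\zeta+\zeta_j-k)(\zeta-\zeta_j-k)}{(\zeta+\zeta_j)(\zeta-\zeta_j)} .
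$$
The factors with $j>N_0$ telescope, since $\zeta_{j+1}=\zeta_j+k$ for $j\ge N_0$ and $\zeta_N=\alpha$. Their effect is to replace $(\zeta_i-1+\alpha)(\zeta_i-\alpha)$ by
$$
(\zeta_i-\alpha-\kappa)(\zeta_i-1+\alpha+\kappa)\,
\frac{(\zeta_i-1+\zeta_{N_0})(\zeta_i-\zeta_{N_0})}{(\zeta_i+\zeta_{N_0+1})(\zeta_i-1-\zeta_{N_0+1})}.
$$
The resulting expression is rational in $h$ and does not contain $N$, so it is valid for all $h$. The last fraction is $\simeq1$. So is the product of the factors containing $\zeta_i-\zeta_j$, because $\xi_i-\xi_j\ne0,1$. The remaining factors give (\ref{down}).
\end{proof}

We will also use the main results of \cite{SV1}. The limit
$$
E_\lambda=\lim_{(p,q)\to(-\epsilon,0)}\ \lim_{k\to-1}SJ_\lambda
$$
exists. Up to a power of $2$ it is the Euler supercharacter of an irreducible module of the parabolic subalgebra with Levi part $\mathfrak{gl}(m,n)$. When $\epsilon=0$ and $\lambda_m>n$, one has to add its image under the outer automorphism.

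To state the Pieri formula for $E_\lambda$, put $X(\lambda)=\{\xi_1,\xi_2,\dots\}$. Adding or removing a box is a {\it jump} of one element of $X(\lambda)$ to a vacant neighbouring place. At $P$ the product $gE_\lambda$ is the sum of the $E_\nu$ over all jumps, with $E_\nu=0$ for $\nu\notin H(m,n)$. All coefficients are $1$, with the following exceptions.
\begin{itemize}
\item For $\epsilon=0$ the jump $0\to-1$ has coefficient $0$, and $1\to0$ has coefficient $2$.
\item For $\epsilon=1$ the jump $\frac12\to-\frac12$ has coefficient $0$. There is an extra term $E_\lambda$ if $X(\lambda)\cap\{\pm\frac12\}=\{-\frac12\}$, and an extra term $-E_\lambda$ if this set is $\{\frac12\}$.
\end{itemize}

\section{Weight diagrams and the product formula}

Mark every positive $a\in\mathbb Z+\frac12\epsilon$ according to the set $X(\lambda)\cap\{a,-a\}$:
$$
\times\ \text{ for }\{a\},\qquad \circ\ \text{ for }\{-a\},\qquad >\ \text{ for }\{a,-a\},\qquad <\ \text{ for }\emptyset .
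$$
Put $\iota=1$ if $0\in X(\lambda)$ and $\iota=0$ otherwise. The positions of the symbols $>$ and $<$, together with $\iota$, form the {\it core} of $\lambda$. Its {\it type} is $B$ if $\epsilon=1$, and $D_\iota$ if $\epsilon=0$.

The other positive positions are called {\it free}, and we number them $s=1,2,\dots$ from left to right. Their symbols form the {\it word} of $\lambda$, which ends with infinitely many circles. Let $S$ be the set of numbers of the crosses. The {\it tail} of $\lambda$ is
$$
\ell=m-\#\{i:\xi_i\ge0\},
$$
so that $\lambda\in H(m,n)$ exactly when $\ell\ge0$. The {\it atypicality} $r=\ell+|S|$ depends only on the core. The partitions in $H(m,n)$ with a given core correspond bijectively to the sets $S$ with $|S|\le r$. A cross at the position $a$ contributes $2a$ to $|\lambda|$.

The span of the $E_\lambda$ with a given core will be called a {\it block}. We identify it with the component $R_r$ of degree $r$ of the commutative algebra
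$$
R=\mathbb C[w,z_1,z_2,\dots]/(z_1^2,z_2^2,\dots)
$$
by the rule
\begin{equation}\label{model}
E_\lambda=e_\ell\prod_{s\in S}\eta_sz_s,\qquad e_\ell=\frac{(w/2)^\ell}{\ell!}.
\end{equation}
Here $\eta_s=(-1)^{s-1}$ in types $B$ and $D_1$, and $\eta_s=(-1)^s$ in type $D_0$. This is an identification of vector spaces only. Put
$$
F_s=w+z_1+\dots+z_{s-1},
$$
and define the {\it level} of the $s$-th letter of the word by
$$
\tau_s=t+2\ell+\iota+\#\{\text{crosses before }s\}-\#\{\text{circles before }s\}.
$$
Counting the elements of $X(\lambda)$ between $-a$ and $a$ shows that a cross at the position $a$ has level
\begin{equation}\label{level}
\tau_s=t+2m-\#\{i:\xi_i\ge a\}-\#\{i:\xi_i>-a\}.
\end{equation}
We call $t$ a {\it pole} of $\lambda$ if $\tau_s=0$ for some $s\in S$.

Let $Y$ be the blow-up of the parameter space along the line $\kappa=\omega=0$. Its fibre over $P$ is the projective line with coordinate $t$.

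\begin{thm}\label{main}
Let $\lambda\in H(m,n)$, and let $t$ be a point of the fibre of $Y$ over $P$.

$1)$ If $t$ is not a pole of $\lambda$, in particular if $t=\infty$, then $SJ_\lambda$ is regular at this point, and its value is
\begin{equation}\label{product}
SJ_\lambda(t)=e_\ell\prod_{s\in S}\eta_s\Bigl(z_s+\frac{F_s}{\tau_s}\Bigr).
\end{equation}

$2)$ If $t$ is a pole, then $\bigl(\prod_{s\in S}\tau_s\bigr)SJ_\lambda$ is regular at this point. Its value is a non-zero multiple of $SJ_{\lambda^*}(t)$, for a partition $\lambda^*$ with the same core of which $t$ is not a pole. In particular, $SJ_\lambda$ tends to infinity along every path approaching this point.
\end{thm}

Thus the map from the parameters to the line spanned by $SJ_\lambda$ becomes regular along the whole fibre, for all $\lambda$ at once. The blow-up is necessary whenever $S\ne\emptyset$, since the coefficient of $w^r$ in (\ref{product}) then depends on $t$. For $m=1$, $\epsilon=0$ and $q=0$ formula (\ref{product}) reduces to the expansion found in \cite{MS2}.

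Until the theorem is proved, $\Phi_\lambda$ denotes the right hand side of (\ref{product}).

\section{Translation operators}

At $P$ the eigenvalue $c_\lambda=\sum(\xi_i(\lambda)^2-\xi_i(\emptyset)^2)$ depends only on the core. For $\xi\in\mathbb Z+\frac12\epsilon$ let $T_\xi$ be the component of multiplication by $g$ which raises this eigenvalue by $2\xi-1$. It consists of the two jumps
$$
\xi-1\to\xi,\qquad 1-\xi\to-\xi,
$$
together with the extra term if $\xi=\frac12$. It maps a block to a block.

We now write these operators in the model (\ref{model}). When letters are inserted in a word or deleted from it, the variables $z_s$ are renumbered accordingly. In all cases below this preserves their signs $\eta_s$. The derivatives $\partial_s=\partial/\partial z_s$ and $\partial_w$ are applied to representatives of degree at most one in each $z_s$. We use $2\partial_we_\ell=e_{\ell-1}$, with $e_{-1}=0$.

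If $\xi\ne0,\frac12,1$, then only the neighbouring positions $|\xi|$ and $|\xi-1|$ are involved. A non-zero $T_\xi$ is of one of three kinds.
\begin{itemize}
\item[(a)] A core symbol and a free position change places. This is the identity map of $R_r$.
\item[(b)] The free positions $s,s+1$ become core positions. The pairs $\times\circ$ and $\circ\times$ have coefficient $1$, and the others give $0$. This is
$A_s=\eta_s(\partial_s-\partial_{s+1})|_{z_s=z_{s+1}=0}$.
\item[(c)] Two core positions become free, giving $\times\circ+\circ\times$. This is the multiplication $C_s$ by $\eta_s(z_s-z_{s+1})$.
\end{itemize}
For $\xi=0,\frac12,1$ only the first positive position is involved, and there are five cases.
\begin{itemize}
\item[(d)] Type $B$: $\circ\mapsto\circ+\times$, $\times\mapsto-\times$. This is the involution
$$\sigma f=f(w+2z_1,-z_1,z_2,\dots).$$
\item[(e)] From $D_1$ to $D_0$: $\circ\mapsto{>}$, $\times\mapsto0$. This is $Uf=f|_{z_1=0}$.
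\item[(f)] From $D_0$ to $D_1$: ${>}\mapsto2\,{\circ}+\times$. This is $U'f=2f|_{w\to w+z_1}$.
\item[(g)] From $D_0$ to $D_1$: $\circ\mapsto{<}$, $\times\mapsto2\,{<}$. This is $A_0=2(\partial_w-\partial_1)|_{z_1=0}$.
\item[(h)] From $D_1$ to $D_0$: ${<}\mapsto\times$. This is the multiplication $C_0$ by $-z_1$.
\end{itemize}
Note that $A_sC_s=2$ for $s\ge0$, and $U'U=1+\sigma$, where $\sigma$ is given by the formula in (d).

\begin{lemma}\label{rec}
Let $\lambda$ be obtained from $\mu$ by the jump $\xi-1\to\xi$. In the cases {\rm(a), (b), (e), (g)} the jump $1-\xi\to-\xi$ is impossible in $\mu$, and $T_\xi\Phi_\mu=\Phi_\lambda$.

In the cases {\rm(c), (f), (h)} let $\nu$ be the result of this second jump, and in the case {\rm(d)} let $\nu=\mu$. Let $\tau$ be the level of the new cross of $\lambda$, let $\ell$ be the tail of $\lambda$, and put $\gamma=2(\ell+1)/\tau$. Then
$$
T_\xi\Phi_\mu=\Phi_\lambda+b\,\Phi_\nu,
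$$
where $b=1+1/\tau$, $1-\gamma$, $2-\gamma$, $\gamma$ in the cases {\rm(c), (d), (f), (h)} respectively.
\end{lemma}

\begin{proof}
The case (a) is clear. In the other cases the crosses not involved in the jump keep their levels, by (\ref{level}). Let $\Gamma$ be the product of their factors in (\ref{product}). In (b) and (c) it depends on $z_s,z_{s+1}$ only through $z_s+z_{s+1}$. In (d)--(h) it depends on $w,z_1$ only through $w+z_1$. Hence $A_s$ and $A_0$ treat $\Gamma$ as a constant, and $\sigma$ fixes it. Since $\mu$ has $\times\circ$ in the case (b) and $\circ$ in the cases (e), (g), these three cases follow.

In (c) the partition $\lambda$ has $\circ\times$, while $\nu$ has $\times\circ$ with the cross at level $\tau+1$. The claim follows from $(z_s-z_{s+1})(z_s+z_{s+1})=0$ and
$$
z_s-z_{s+1}=-\Bigl(z_{s+1}+\frac{F_s+z_s}{\tau}\Bigr)+\Bigl(1+\frac1\tau\Bigr)\Bigl(z_s+\frac{F_s}{\tau+1}\Bigr).
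$$
In (d), (f), (h) we have $\Phi_\lambda=\eta_1(z_1e_\ell+\gamma e_{\ell+1})\Gamma$ and $\Phi_\nu=e_{\ell+1}\Gamma$, where $\eta_1=1,1,-1$ respectively. The corresponding values of $T_\xi\Phi_\mu$ are
$$
(e_{\ell+1}+z_1e_\ell)\Gamma,\qquad (2e_{\ell+1}+z_1e_\ell)\Gamma,\qquad -z_1e_\ell\Gamma .
$$
This gives the stated values of $b$.
\end{proof}

\section{Proof of the product formula}

We first treat a finite point $t\notin\mathbb Z$ of the fibre. Near it
$$
\zeta_i=\xi_i+\kappa\bigl(i-m-\tfrac12t\bigr),\qquad \alpha=\tfrac12\epsilon-\tfrac12\kappa t .
$$
We prove by induction on $|\lambda|$ that $SJ_\lambda$ is regular at this point with value $\Phi_\lambda$. For $\lambda=\emptyset$ there are no crosses and the claim is trivial.

Let $\lambda$ be obtained from $\mu$ by the jump $\xi-1\to\xi$. Consider the operator
$$
Q=\prod_{\pi}\frac{\mathcal L-c_{\pi}}{c_\lambda-c_{\pi}},
$$
where $\pi$ runs over the partitions with $|\pi|\le|\lambda|$ and $c_\pi(P)\ne c_\lambda(P)$. It is regular at $P$. By induction $Q(g\,SJ_\mu)$ is regular at our point. Its value is $T_\xi\Phi_\mu$, because $\Phi_\mu$ involves only partitions of size at most $|\mu|$ with the core of $\mu$. On the other hand, (\ref{pieri}) gives
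\begin{equation}\label{step}
Q(g\,SJ_\mu)=b_{\mu\lambda}SJ_\lambda+\rho\,b_{\mu\nu}SJ_\nu,\qquad b_{\mu\lambda}\simeq\rho\simeq1 .
\end{equation}
Here $\nu$ is as in Lemma \ref{rec}, and the last term is absent in the cases (a), (b), (e), (g). So it is enough to prove that $b_{\mu\nu}$ is regular with the value $b$ of that lemma.

In the cases (c), (f), (h) we apply (\ref{down}) to the pair $\nu\subset\mu$. Let $i$ be the row of the removed box and $j$ the row of the added one, so that $\xi_i(\mu)=1-\xi$ and $\xi_j(\mu)=\xi-1$. Since $\xi\notin X(\mu)$, the only factor of the product in (\ref{down}) which is not $\simeq1$ is
$$
1-\frac{\kappa}{\zeta_i+\zeta_j}=1+\frac1{t+2m-i-j},
$$
and it is absent if $i=j$. The fraction in front of the product is regular, with value
$$
1\ \text{ in (c)},\qquad \frac{i-m+1-t}{i-m-\frac12t}\ \text{ in (f)},\qquad \frac{i-m-1}{i-m-\frac12t}\ \text{ in (h)}.
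$$
In (c) we have $t+2m-i-j=\tau$ by (\ref{level}), so the value of $b_{\mu\nu}$ is $1+1/\tau$. In (f) we have $i=m-\ell-1$, $j=m-\ell$ and $\tau=t+2\ell+1$, so the value is
$$
\frac{2(t+\ell)}{t+2\ell+2}\cdot\frac{t+2\ell+2}{t+2\ell+1}=2-\gamma .
$$
In (h) we have $i=j=m-\ell$ and $\tau=t+2\ell$, so the value is $\gamma$.

In the case (d) we compare the coefficients of $SP_\mu$ in (\ref{step}). The added box lies in the row $i=m-\ell$, and $\zeta_i(\lambda)-\alpha-\kappa=-\kappa(\ell+1)$. By (\ref{K}), $K_{\lambda\mu}$ is regular at our point with value $\gamma$. It also vanishes on the plane $\kappa=0$, so $E_\lambda$ does not contain $SP_\mu$. The word of $\mu$ starts with a circle, so all terms of $\Phi_\mu$ other than $E_\mu$ have size at most $|\mu|-2$. Hence $\sigma\Phi_\mu$ is $E_\lambda+E_\mu$ plus terms of size less than $|\mu|$, and it contains $SP_\mu$ with coefficient $1$. Therefore $b_{\mu\lambda}K_{\lambda\mu}+\rho\,b_{\mu\mu}$ is regular with value $1$, and $b_{\mu\mu}$ is regular with value $1-\gamma$. This completes the induction.

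To pass to the other points of the fibre we need the following bound on the denominators.

\begin{lemma}\label{denom}
The polynomial $N_\lambda=\bigl(\prod_{s\in S}\kappa\tau_s\bigr)SJ_\lambda$ is regular at $P$.
\end{lemma}

\begin{proof}
Note that $\kappa\tau_s$ is a linear function of $\kappa$ and $\omega$. By (\ref{binom}), $C^+_\lambda(2h-1)SJ_\lambda$ is regular at $P$. The complement of $X(\lambda)$ in $\mathbb Z+\frac12\epsilon$ consists of the numbers $\xi'_j=j-1-\lambda'_j+m-n+\frac12\epsilon$, $j\ge1$, and $(i,j)\in\lambda$ if and only if $\xi_i>\xi'_j$. The factor of $C^+_\lambda(2h-1)$ at the box $(i,j)$ is
$$
\xi_i+\xi'_j-\kappa(t+2m-i-\lambda'_j).
$$
It vanishes at $P$ exactly when $\xi_i=-\xi'_j=a$ is the position of a cross. In that case it equals $-\kappa\tau_s$ by (\ref{level}).
\end{proof}

In the chart of $Y$ where $t$ is finite, $\bigl(\prod_{s\in S}\tau_s\bigr)SJ_\lambda=N_\lambda/\kappa^{|S|}$. Near the fibre its only possible polar divisor is the exceptional divisor $\kappa=0$. This divisor is irreducible and contains points where the function is regular, namely the points $t\notin\mathbb Z$ of the fibre. Since $Y$ is smooth, the function is regular at all finite points of the fibre. The same argument applies at $t=\infty$ to $\bigl(\prod_{s\in S}\tau_s/t\bigr)SJ_\lambda=N_\lambda/\omega^{|S|}$. By continuity we obtain part 1) of the theorem.

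We also see that at any finite $t$ the value of $\bigl(\prod_{s\in S}\tau_s\bigr)SJ_\lambda$ is a non-zero multiple of
$$
\Psi_\lambda=w^\ell\prod_{s\in S}(\tau_sz_s+F_s).
$$
This element is not zero, since it contains $w^r$ with coefficient $1$.

Now let $t$ be a pole, and let $s_0$ be the last cross of level $0$. Define $\lambda^*$ by reflecting the levels about $1$:
$$
\tau^*_s=1+|\tau_s-1|\quad(s\le s_0),\qquad \tau^*_s=\tau_s\quad(s>s_0).
$$
The word of $\lambda^*$ has a cross where $\tau^*_s$ goes up and a circle where it goes down. Its tail is $\ell+\max(0,1-\tau_1)$. The atypicality is unchanged, since the levels agree for large $s$, and $t$ is not a pole of $\lambda^*$. It remains to show that $\Psi_{\lambda^*}=\Psi_\lambda$.

Let $G_s$ and $G^*_s$ be the products of the initial power of $w$ and of the factors with numbers less than $s$ in $\Psi_\lambda$ and $\Psi_{\lambda^*}$. We claim that
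$$
G^*_s=G_sF_s^{\max(0,1-\tau_s)},\qquad s\le s_0+1 .
$$
This holds for $s=1$. If $\tau_s,\tau_{s+1}\ge1$, both products acquire the same factor. Otherwise the $s$-th letter of $\lambda$ is a circle with $\tau_s\le1$ or a cross with $\tau_s\le0$, and $\lambda^*$ has the opposite letter. The induction step is then given by the identities
$$
F_{s+1}^{2-\tau_s}=F_s^{1-\tau_s}\bigl((2-\tau_s)z_s+F_s\bigr),\qquad
(\tau_sz_s+F_s)F_{s+1}^{-\tau_s}=F_s^{1-\tau_s}
$$
respectively. Both follow from $F_{s+1}=F_s+z_s$ and $z_s^2=0$. Since $\tau_{s_0+1}=1$, we get $\Psi_{\lambda^*}=\Psi_\lambda$. Theorem \ref{main} is proved.

\section{Multiplicities of irreducible modules}

The irreducible characters were computed by Gruson and Serganova \cite{GS1}. We need them in the model (\ref{model}), in a form which is a variant of the description of projective modules in \cite{GS2,ES}. We include a proof, using the usual adjunction argument for translation functors.

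Consider finite-dimensional modules over $OSP(2m+\epsilon,2n)$, with parity given by $-1\in Sp(2n)$. The standard module $V$ has supercharacter $g$, taken at $P$. We use the following known facts.
\begin{itemize}
\item[(R1)] The irreducible supercharacters $\chi_\lambda$ are labelled by $\lambda\in H(m,n)$. In the lexicographic order with the $y_j$ first, $\chi_\lambda$ has the same leading term $\pm\prod_{j\le n} y_j^{\lambda'_j}\prod_{i\le m} x_i^{\max(\lambda_i-n,0)}$ as $SP_\lambda$ at $k=-1$. An irreducible module is self-dual, and its supercharacter determines it up to a twist by the sign character \cite{Kac,ES}.
\item[(R2)] The category of modules is a direct sum of subcategories labelled by the cores, with $\chi_\lambda$ belonging to the core of $\lambda$. The number $r$ is the degree of atypicality. The Euler characteristic of an irreducible module of a parabolic subalgebra lies in one of these summands \cite{GS1}.
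\item[(R3)] For an odd $x$ of rank $j$ with $[x,x]=0$, the Duflo--Serganova functor $DS_x$ is a tensor functor to modules over $OSP(2m-2j+\epsilon,2n-2j)$. It sends $V$ to the standard module and preserves cores. It kills all modules of atypicality less than $j$, and no irreducible module of atypicality $j$ \cite{DS,Ser,GH}.
\end{itemize}

By (R1) and (R2), $E_\lambda$ is $\chi_\lambda$ plus a combination of $\chi_\mu$ with the same core and smaller leading monomials. So the $\chi_\lambda$ with a given core form another basis of $R_r$. The operators (a)--(h) are induced by the exact functors of tensoring with $V$ and projecting to a summand, which we denote by the same letters. In particular, their matrices in the bases $\chi_\lambda$ have non-negative integer entries. These functors commute with duality, with the sign twist and with $DS_x$. The functors going in opposite directions between two summands are biadjoint.

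In the word of $\lambda$, match the crosses with circles as opening and closing brackets. The resulting pairs $(s,s')$ are called {\it caps}. Let $f_1<f_2<\dots$ be the unmatched circles. The $\ell$ {\it tail arcs} of $\lambda$ are
\begin{gather*}
(f_1,f_2),\ (f_3,f_4),\ \dots,\ (f_{2\ell-1},f_{2\ell})\quad\text{in types }B,\ D_1,\\
(f_1,f_1),\ (f_2,f_3),\ \dots,\ (f_{2\ell-2},f_{2\ell-1})\quad\text{in type }D_0 .
\end{gather*}
Define a linear functional on $R_r$ by
$$
\mathsf m_\lambda=\prod_{\text{caps}}\eta_s(\partial_s-\partial_{s'})\prod_{\text{tail arcs}}(2\partial_w-\partial_s-\partial_{s'}).
$$

\begin{thm}\label{mult}
The coefficient of $\chi_\lambda$ in $f\in R_r$ is $\mathsf m_\lambda(f)$.
\end{thm}

Combined with (\ref{product}), this decomposes every limit into irreducibles. The coefficient of $\chi_\mu$ in $SJ_\lambda(t)$ is $(2^\ell\ell!)^{-1}$ times the permanent of the $r\times r$ matrix obtained by applying the $r$ factors of $\mathsf m_\mu$ to the $r$ linear factors of $2^\ell\ell!\,SJ_\lambda(t)$.

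Let us call a functional on a block a {\it multiplicity} if it is the coefficient of some $\chi_\nu$.

\begin{lemma}\label{transl}
Let $T$ be one of the operators {\rm(a), (b), (d), (g)}, or the operator $\sigma$ on a block of type $D_1$ whose first positive position is free. If $\varphi$ is a multiplicity on the target of $T$, then $\varphi\circ T$ is a multiplicity.
\end{lemma}

\begin{proof}
In the cases (a) and (d) both $T$ and $T^{-1}$ have non-negative integer matrices, so $T$ permutes the irreducible supercharacters.

For $\sigma=U'U-1$ in type $D_1$ the same argument works if $UL\ne0$ for every irreducible $L$. Indeed, then $\operatorname{Hom}(L,U'UL)\ne0$, so the diagonal entries of $U'U$ are positive. Take $x$ of rank $r$. The module $DS_xL$ is non-zero and has atypicality $0$. On $R_0$ the operator $U$ is the identity, so $DS_x(UL)=U(DS_xL)\ne0$.

Now let $A=A_s$ and $C=C_s$ with $s\ge0$. Let $L$ and $L'$ be irreducible, with $L'$ a submodule of $AL$. By adjunction $L$ is a quotient of $CL'$, and by duality it is also a submodule. It is not a direct summand, since for $x$ of rank $r$ we have $DS_xL\ne0$ and $DS_x(V\otimes L')=0$. Hence $L$ occurs in $CL'$ at least twice. As $AC=2$, the module $ACL'$ has length two. It follows that $AL=L'$ and that $A$ kills all composition factors of $CL'$ other than $L$.

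So $A$ sends irreducible modules to irreducible modules or to zero, and $L'$ determines $L$. Every $L'$ occurs, since we can take for $L$ an irreducible quotient of $CL'\ne0$. Thus exactly one $\chi_\nu$ is sent to the supercharacter of $L'$, as required.
\end{proof}

We now extend the notation $A_0$ to the types $B$ and $D_1$ by
$$
A_0=A_1\sigma=(2\partial_w-\partial_1-\partial_2)|_{z_1=z_2=0}.
$$
Say that $\lambda$ has a {\it short arc at} $s\ge1$ if it has the cap $(s,s+1)$. Say that it has a short arc at $0$ if it has the tail arc $(1,2)$ or $(1,1)$. Let $\lambda^{(s)}$ be obtained by deleting the letters of this arc. For $s=0$ the tail decreases by one, and the type $D_0$ changes to $D_1$. Directly from the definitions,
\begin{equation}\label{del}
\mathsf m_\lambda=\mathsf m_{\lambda^{(s)}}\circ A_s .
\end{equation}
Every $\lambda$ with $r>0$ has a short arc.

\begin{proof}[Proof of Theorem \ref{mult}]
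The operators (a) allow us to move the core symbols as far to the right as we wish. So by (\ref{del}), Lemma \ref{transl} and induction on $r$, the functional $\mathsf m_\lambda$ is the coefficient of some $\chi_\nu$. The case $r=0$ is trivial, as the block is then one-dimensional.

We have $\mathsf m_\lambda(E_\lambda)=1$. If $\mathsf m_\lambda(E_\mu)\ne0$, then $\mu$ is obtained from $\lambda$ by moving some crosses to the right and creating some new ones, so $\mu\supseteq\lambda$. Taking $\mu=\nu$ gives $\nu\supseteq\lambda$. On the other hand $\chi_\nu$ occurs in $E_\lambda$, so its leading monomial does not exceed that of $E_\lambda$. Hence $\nu=\lambda$.
\end{proof}

Theorem \ref{mult} and (\ref{del}) imply that for all $s\ge0$
\begin{equation}\label{Achi}
A_s\chi_\lambda=\begin{cases}\chi_{\lambda^{(s)}}&\text{if $\lambda$ has a short arc at $s$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
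They also imply that for $r>0$ an element of $R_r$ killed by all $A_s$ is zero.

\section{Irreducible supercharacters as limits}

We omit the final string of circles in a word. The letter $\Pi$ stands for any word of the form
$$
\times^{j_1}\circ^{j_1}\times^{j_2}\circ^{j_2}\dots\times^{j_N}\circ^{j_N},\qquad N\ge0 .
$$

\begin{thm}\label{class}
The equality $SJ_\lambda(t)=\chi_\lambda$ holds exactly in the following cases.
\begin{itemize}
\item[$0)$] The word of $\lambda$ has no crosses, and $t$ is arbitrary.
\item[$1)$] The word is $\circ^d\,\Pi$ with $\Pi$ non-empty, and $t=d+1-2\ell-\iota$. Here $d\ge2\ell+1$ in types $B$, $D_1$, and $d\ge2\ell$ in type $D_0$.
\item[$2)$] The type is $B$ or $D_1$, the word is $\times\circ^{2\ell+2}\,\Pi$, and $t=2-\iota$.
\item[$3)$] The type is $D_0$, the word is $\times^j$ with $j\ge1$, and $t=1-\ell$.
\end{itemize}
\end{thm}

\begin{proof}
Call $(\lambda,t)$ {\it good} if $t$ is not a pole of $\lambda$ and $SJ_\lambda(t)=\chi_\lambda$. Deleting a short arc does not change the levels of the remaining crosses. As in Lemma \ref{rec}, it gives $A_sSJ_\lambda(t)=SJ_{\lambda^{(s)}}(t)$. By (\ref{Achi}) and the remark after it, a pair $(\lambda,t)$ with $t$ not a pole is good if and only if
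\begin{itemize}
\item $(\lambda^{(s)},t)$ is good for each short arc of $\lambda$, and
\item $A_sSJ_\lambda(t)=0$ for each $s\ge0$ at which $\lambda$ has no short arc.
\end{itemize}

Let us make the second condition explicit. As before, $A_s$ treats the factors of the other crosses as constants, so $A_sSJ_\lambda(t)$ is a non-zero element times a scalar. For $s\ge1$ the scalar is $0$ for the pair $\circ\circ$. For $\times\times$ it is $\tau_{s+1}^{-1}(1+\tau_s^{-1})-\tau_s^{-1}=0$, and for $\circ\times$ it is $\tau_{s+1}^{-1}-1$.

For $s=0$ in types $B$, $D_1$, the beginning $\circ\circ$ gives $0$, because then $\ell=0$. The beginnings $\times\circ$, $\circ\times$, $\times\times$ give
$$
\frac{2\ell+2}{\tau_1}-1,\qquad \frac{2\ell+1}{\tau_2}-1,\qquad \frac{2(\ell+1-\tau_1)}{\tau_1(\tau_1+1)} .
$$
In type $D_0$ the beginning $\circ$ gives $0$, and $\times$ gives $(\ell+1)/\tau_1-1$. So the second condition is equivalent to the following three.
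\begin{itemize}
\item[(V)] Every cross immediately preceded by a circle has level $1$.
\item[(B)] In types $B$, $D_1$, the beginning $\times\circ$ requires $\tau_1=2\ell+2$, the beginning $\circ\times$ requires $\tau_2=2\ell+1$, and the beginning $\times\times$ requires $\tau_1\in\{\ell+1,\infty\}$.
\item[(D)] In type $D_0$, the beginning $\times$ requires $\tau_1=\ell+1$.
\end{itemize}

In the cases 1) and 2) the value of $t$ is the one for which $\Pi$ starts at level $1$. So in all the listed cases the crosses have positive levels, and (V), (B), (D) hold. The list is closed under deleting short arcs. Indeed, deleting a cap of $\Pi$ gives a word of the same form. Deleting the tail arc in 1) gives 1), deleting the first cap in 2) gives 0) or 1), and deleting the cap in 3) gives 0) or 3). By induction on $r$, all listed pairs are good.

Conversely, let $(\lambda,t)$ be good, with at least one cross. We first make two observations for the types $B$ and $D_1$.

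(i) {\it If the word begins with a cross, then it begins with $\times\circ$ and $\tau_1=2\ell+2$.} Indeed, after deleting all caps inside the first one we get $\tau_1=2\ell+2$ from (B). Then (B) excludes the beginning $\times\times$ for $\lambda$ itself.

(ii) {\it If the first cross has level $1$ and is preceded by $d\ge0$ circles, then $d\ge2\ell+1$.} Otherwise, deleting short tail arcs, we arrive at $d=0$, or at $d=1$ with $\ell\ge1$. The first possibility contradicts (i), and the second contradicts (B).

Suppose that the word begins with a circle. By (V) it is $\circ^d\,\Pi$, with $\Pi$ starting at level $1$, and this determines $t$. In types $B$, $D_1$ we are in the case 1) by (ii). In type $D_0$ with $\ell\ge1$ we delete the short tail arc and apply (ii), which gives $d-1\ge2\ell-1$. For $\ell=0$ there is nothing to check.

Suppose that the word begins with a cross. In types $B$, $D_1$, the statements (i) and (V) give the case 2). In type $D_0$ we have $\tau_1=\ell+1$ by (D), so by (V) the word is $\times^j\circ^{j+\ell}\,\Pi$. If $\Pi$ is empty we are in the case 3), and if $\ell=0$ we are in the case 1). Otherwise, deleting the first $j$ caps gives a good pair with the word $\circ^\ell\,\Pi$. Since $0<\ell<2\ell$, this contradicts the previous paragraph.
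\end{proof}

Say that an irreducible supercharacter is {\it attainable} if, for some $\mu$, it is the limit of scalar multiples of $SJ_\mu$ along a sequence of parameters tending to $P$.

\begin{corollary}
The supercharacter $\chi_\lambda$ is attainable if and only if $\lambda$ is listed in Theorem \ref{class}. All irreducible supercharacters of a block are attainable if and only if its atypicality is at most one. All irreducible supercharacters of $OSP(2m+\epsilon,2n)$ are attainable if and only if $\min(m,n)\le1$.
\end{corollary}

\begin{proof}
Lift the sequence to $Y$ and pass to a subsequence converging to a point $t$ of the fibre. By both parts of Theorem \ref{main}, a non-zero limit is proportional to $SJ_\nu(t)$ for some $\nu$ of which $t$ is not a pole. If this limit is $\chi_\lambda$, then comparing the leading terms gives $\nu=\lambda$ and $SJ_\lambda(t)=\chi_\lambda$. This proves the first claim.

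If $r\le1$, then either there are no crosses, or there is one cross and $\ell=0$. All such words are in the list. If $r\ge2$, the word $\circ\times$ with tail $r-1$ is not. Finally, the largest atypicality is $\min(m,n)$.
\end{proof}

\begin{remark}\rm
For $OSP(5,4)$ the partition $(2,1)$ has the word $\circ\times$ and $\ell=1$. Theorems \ref{main} and \ref{mult} give
$$
SJ_{(2,1)}(t)=E_{(2,1)}-\frac{E_{(1)}+4E_\emptyset}{t+1},\qquad
\chi_{(2,1)}=E_{(2,1)}-E_{(1)}-2E_\emptyset .
$$
The coefficients of $E_{(1)}$ agree only for $t=0$, and those of $E_\emptyset$ only for $t=1$.
\end{remark}

\section{Concluding remarks}

Near the orthosymplectic points the natural parameter space of the super Jacobi polynomials is the blow-up $Y$. Further blow-ups give no new limits. The reason why irreducible supercharacters are missed in higher atypicality is visible in the conditions (V), (B), (D): several crosses impose their own equations on the single parameter $t$.

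Formula (\ref{product}) has the shape of the classical expression for singular vectors in the tensor product of an $\mathfrak{sl}(2)$ Verma module with copies of $\mathbb C^2$, that is, of a seminormal basis. Here $F_s$ plays the part of the lowering operator and $t$ that of the highest weight. We have not used this analogy in the proofs, but it suggests looking for a similar factorisation for the Jack--Laurent symmetric functions, which are related to $\mathfrak{gl}(m,n)$.

\end{document}
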